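# Bott–Samelson degenerations and the Levine–Pandharipande conjecture for complete intersections in flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mirror formulas for complete intersections in flag manifolds concern genus 0. In arbitrary genus, a conjecture of Levine and Pandharipande predicts that all Gromov–Witten classes lie in the tautological ring of the moduli space of curves. We prove this conjecture for every smooth complete intersection in a flag manifold of type A or C, and in every homogeneous space of a classical group with Picard number one. The genus, the degree and the insertions are arbitrary, and primitive and odd classes are allowed. The proof replaces the flag manifold by a Bott–Samelson variety and removes the equations one at a time by semistable pencils. On the way we show that the conjecture descends from a blow-up to its base and, modulo torsion in the curve classes, to its centre.

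## 0. Introduction and outline.

**Introduction.**

In [L-L-Y], C.-H. Liu, K. Liu and S.-T. Yau used localization on hyper-Quot-schemes to obtain an exact genus-0 mirror formula for flag manifolds. Their aim was the Gromov–Witten theory of submanifolds of flag manifolds. The Hori–Vafa formula that they anticipated was established in [B-CF-K]. These methods reach a submanifold through the quantum Lefschetz principle, whose usual form fails in positive genus.

For arbitrary genus there is a structural prediction, made in [L-P] and strengthened in [A-B-P-Z]: all Gromov–Witten classes of a smooth projective variety are tautological in the cohomology of $\overline M_{g,n}$. It is known for the following targets:

- toric varieties and homogeneous spaces [G-P];
- curves [Ja];
- complete intersections in projective space [A-B-P-Z];
- complete intersections in toric varieties whose Newton polytopes have regular unimodular triangulations [M-R].

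The case of complete intersections in homogeneous spaces is raised in [A-B-P-Z]. The known degenerations break a hypersurface into linear pieces, and they do not apply to a hyperplane section of a Grassmannian. We prove:

> *Every smooth complete intersection in a flag manifold of type A or C, in an orthogonal Grassmannian of Picard number one, or in a spinor variety has tautological Gromov–Witten classes.*

Theorem 3.4.1 is more general. The main outside input is the degeneration theorem in the preprint [M-R] of Maulik and Ranganathan, recalled as Fact 1.2.

The first step shows that the property passes from a blow-up or a projective bundle down to its base. This lets us replace a flag manifold by a Bott–Samelson variety, through a chain of the restrictive flag manifolds of [L-L-Y]. Cf. Sec. 2.3 and Sec. 3.1.

The second step uses the fact that, on the Bott–Samelson variety of a reduced word, a Plücker hyperplane is linearly equivalent to a *reduced* sum of boundary divisors. The resulting pencil is semistable, and its strata come from shorter words. Cf. Sec. 2.2 and Sec. 3.3.

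These shorter words need not be reduced. The third step treats them by braid moves, each of which is a blow-down followed by a blow-up. Cf. Sec. 3.3.

**Outline.**

1. Essential background and notations.
2. Operations that preserve tautological classes.
   - 2.1 Localization.
   - 2.2 Blow-ups and pencils.
   - 2.3 Blow-downs.
3. Complete intersections in flag manifolds.
   - 3.1 From flag manifolds to Bott–Samelson varieties.
   - 3.2 The case of no hyperplanes.
   - 3.3 Hyperplane sections of Bott–Samelson varieties.
   - 3.4 The main theorem.
4. Remarks on the remaining cases.

## 1. Essential background and notations.

• **Conventions.** Varieties are complex and projective, and may be disconnected or empty. Cohomology has rational coefficients. $\mathbb P(E)$ is the bundle of lines in $E$. We abbreviate "simple normal crossings" to snc; such divisors are always reduced.

• **Tautological varieties.** For $X$ smooth, $\beta\in H_2(X,\mathbb Z)$ and $2g-2+n>0$, set
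$$\Omega^X_{g,n,\beta}(\gamma_1,\dots,\gamma_n)=\pi_*\Big(\prod_i ev_i^*\gamma_i\cap[\overline M_{g,n}(X,\beta)]^{vir}\Big)\in H^*(\overline M_{g,n}).$$
Call $X$ *tautological* if all these classes lie in the tautological ring. This property is deformation invariant. The classes with $\beta=0$ are always tautological. It suffices to check $n\ge1$, since $\psi_1\Omega^X_{g,1,\beta}(1)$ pushes forward to $(2g-2)\Omega^X_{g,0,\beta}$.

By *tautological operations* we mean linear combinations, exterior products, multiplication by tautological classes, and push-forward along gluing and forgetful maps.

• **Descendants and twistings.** Let $p$ and $f$ denote the universal curve and the universal map. A *twisted descendant class* is obtained by also inserting a polynomial in the $\psi_i$ and in classes $ch_k(Rp_*f^*\mathcal N)$, for vector bundles $\mathcal N$ on $X$.

**Fact 1.1 [removal of descendants and twistings].** *A twisted descendant class of degree $\beta$ is obtained by tautological operations from classes $\Omega^X_{g',n',\beta'}$ such that $\beta'$ and $\beta-\beta'$ are effective or zero.*

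This follows from the Grothendieck–Riemann–Roch formula of [C-G] and the comparison of descendants with ancestors in [K-M]. Both formulas sum over all splittings of $\beta$. So the statement remains true when curve classes are summed over the cosets of a fixed subgroup of $H_2(X,\mathbb Z)$.

• **Degenerations.**

**Fact 1.2 [degeneration].** ([M-R: Theorem C].) *Let $\mathcal X$ be smooth and projective, with a flat morphism to a smooth projective curve whose singular fibers are snc. If all strata of one singular fiber are tautological, then the smooth fibers are tautological.*

There is no restriction on the insertions here. It is enough that the chosen fiber be snc. Indeed, after Stein factorization and a base change that is étale over this fiber, the other fibers can be made snc by semistable reduction [K-K-M-S].

• **Bott–Samelson varieties.** Let $G$ be reductive and simply laced, with Borel subgroup $B$ and minimal parabolic subgroups $P_j$. For $B$-varieties $M,M'$ with equivariant maps to $G/B$, put
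$$M*M'=(M\times_{G/B}G)\times^BM'.$$
This is a bundle over $M$ with fiber $M'$, and it maps to $G/B$ by multiplication. An equivariant blow-up of either factor along a smooth centre induces a blow-up of $M*M'$ along a smooth centre.

For a word $w=(j_1,\dots,j_\ell)$, reduced or not, set
$$Y_w=(P_{j_1}/B)*\cdots*(P_{j_\ell}/B).$$
Its points are sequences of flags $F^0,\dots,F^\ell$, where $F^0$ is the standard flag and $F^a$ differs from $F^{a-1}$ at most at the node $j_a$. The map to $G/B$ is given by $F^\ell$.

The divisors $D_a=\{F^a=F^{a-1}\}$ form an snc divisor. Their intersections are the varieties $Y_{w'}$ of the subwords $w'$.

## 2. Operations that preserve tautological classes.

### 2.1 Localization.

Let $\mathbb C^*$ act on a smooth variety $W$, with equivariant parameter $\lambda$. With equivariant insertions, $\Omega^W_{g,n,\beta}$ is a polynomial in $\lambda$. The following consequence of [G-P] is standard; compare [M-M].

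**Lemma 2.1.1 [localization].** *The class $\Omega^W_{g,n,\beta}$ is a finite sum of Laurent polynomials in $\lambda$, indexed by decorated graphs. A graph has vertices $v$, carrying fixed components $F_v$ and classes $\beta_v$, and it has chains of covers of orbit closures. The coefficients of its contribution are obtained by tautological operations from twisted descendant classes of the $F_v$ of degrees $\beta_v$.*

*In particular, if all fixed components are tautological, then so is $W$.*

*Proof.* An irreducible component of a fixed stable map either maps to the fixed locus of $W$, or covers the closure of an orbit and has special points only over its two ends. Cut the curve at each node where $\mathbb C^*$ acts nontrivially on the smoothing parameter. These nodes persist in families of fixed maps. The pieces are of two kinds: connected curves in a fixed component, and chains of orbit covers. A chain has genus 0 and at most two special points.

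Up to a finite group, each fixed locus is therefore a fiber product, over fixed components of $W$, of spaces $\overline M_{g_v,n_v}(F_v,\beta_v)$ and of proper moduli spaces of fixed chains. By the normalization sequence, its virtual class is the Gysin pull-back of the product of the virtual classes. The inverse Euler class of its virtual normal bundle is a product of:

- $e(Rp_*f^*\mathcal N_{F_v/W})^{-1}$ for each vertex;
- a class on each space of chains;
- for each cut node, the Euler class of the normal bundle of the fixed component, divided by the equivariant first Chern class of the smoothing line.

Expand in $\lambda^{-1}$ and insert the Künneth decompositions of the diagonals. The map $\pi$ contracts the chains, so they integrate to numbers. This proves the first statement.

For the second, lift the insertions to equivariant classes, use Fact 1.1, and set $\lambda=0$. $\square$

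**Corollary 2.1.2 [$\mathbb P^1$-bundles].** *A $\mathbb P^1$-bundle with a section over a tautological variety is tautological.*

*Proof.* Deform it to a split bundle and let $\mathbb C^*$ scale the fibers. $\square$

### 2.2 Blow-ups and pencils.

The compatibility of the conjecture with blow-ups is known; see [M-R] and the references there. The case we need has a short proof.

**Lemma 2.2.1 [blow-up].** *Let $C\subset D\subset Y$ be smooth, each a divisor in the next. If $C$, $D$ and $Y$ are tautological, then so is $Bl_CY$.*

*Proof.* Blow up $Y\times\mathbb P^1$ along $D\times0$, and then along the strict transform of $C\times\mathbb P^1$. The general fiber is $Bl_CY$. The special fiber is $Y\cup_DBl_CP$, where $P=\mathbb P(\mathcal O\oplus\mathcal N_{D/Y})$ and $C$ lies in the section of $P$ disjoint from $Y$.

The fiberwise $\mathbb C^*$-action on $P$ lifts to $Bl_CP$, with fixed locus $D\sqcup D\sqcup C$. Apply Lemma 2.1.1 and Fact 1.2. $\square$

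Pencils of the following kind were used in Gromov–Witten theory in [M-P] and [A-B-P-Z].

**Lemma 2.2.2 [pencil].** *Let $H,D_1,\dots,D_r$ be smooth divisors on a smooth variety $Y$. Assume that $H+\sum D_j$ is snc and that $H\sim\sum D_j$. Write $D_I=\bigcap_{j\in I}D_j$. If $D_I$ and $H\cap D_I$ are tautological for all $I\ne\emptyset$, then $H$ is tautological.*

*Proof.* Blow up $H\cap D_j$, and denote strict transforms by primes. Then $H'\simeq H$, $H'\cap D'_j=\emptyset$ and $H'\sim\sum D'_i$. We check that the hypotheses still hold.

- If $j\in I$, then $D'_I\simeq D_I$ and $H'\cap D'_I=\emptyset$.
- If $j\notin I$, then $H'\cap D'_I\simeq H\cap D_I$. Also $D'_I$ is the blow-up of $D_I$ along $H\cap D_{I\cup j}\subset D_{I\cup j}$, so it is tautological by Lemma 2.2.1.

After doing this for $j=1,\dots,r$, the divisors $H$ and $\sum D_j$ are disjoint. They are then fibers of a morphism from a smooth variety to $\mathbb P^1$, and Fact 1.2 applies. $\square$

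### 2.3 Blow-downs.

The next proof uses the master-space method of Fan [Fa] and Fan–Lee [F-L]. One twists a normal bundle until polynomiality in $\lambda$ becomes a recursion.

For a connected smooth subvariety $C\subset Y$, let $K_C$ be the torsion subgroup of the kernel of $H_2(C,\mathbb Z)\to H_2(Y,\mathbb Z)$. Write $\overline\Omega^C$ for the sums of the classes $\Omega^C_{g,n,\beta}$ over cosets of $K_C$. If $C$ is disconnected, we do this on each component.

**Proposition 2.3.1 [blow-down].** *Let $C\subset Y$ be smooth, of pure codimension $c\ge2$. If $Bl_CY$ is tautological, then $Y$ is tautological, and so are all the classes $\overline\Omega^C$.*

*Proof.* We may assume that $Y$ is connected. Fix an ample class $H$ on $Y$. We prove both statements by induction on $d=H\cdot\beta$. The case $d=0$ is clear. Fix $d>0$, $g$ and $n\ge1$.

*(a) The master space.* Put $A=\mathcal O(-mH)$, where $m$ is large and will be chosen below. Let $W$ be the blow-up of $\mathbb P(\mathcal O\oplus A)\to Y$ along $C\subset\mathbb P(\mathcal O)$, with exceptional divisor $E$. Scaling $A$ gives a $\mathbb C^*$-action on $W$. Its fixed locus consists of:

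- a copy of $Bl_CY$;
- the section $Y_\infty=\mathbb P(A)\simeq Y$, with normal bundle $A^{-1}$;
- a copy $C'\subset E$ of $C$, with normal bundle $(\mathcal N_{C/Y}\otimes A^{-1})\oplus A$.

On a curve of degree $d$, the last two normal bundles have degrees $md$ and $c_1(\mathcal N_{C/Y})\cdot\beta+(c-1)md$. Both tend to $+\infty$ with $m$.

Let $\xi=c_1(\mathcal O(1))$ and $\eta=2\xi-E$. Then $\eta$ is positive on every curve in a fiber of $W\to Y$, and
$$\eta|_{C'}=mH,\qquad \eta|_{Y_\infty}=2mH.$$
The group $H_2(Y_\infty,\mathbb Z)$ injects into $H_2(W,\mathbb Z)$. Classes of $C'$ in one coset of $K_C$ have the same numerical class and the same image in $W$. So localization on $W$ involves $C$ only through sums over these cosets.

*(b) The relation.* Let $F$ be $Y_\infty$ or a component of $C'$. Write $i$ for its inclusion in $W$, $\mathcal N$ for its normal bundle, and $k=\dim W$. For $\gamma\in H^*(F)$, the class
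$$\tilde\gamma=i_*\big(\lambda^k\gamma/e(\mathcal N)\big)$$
is polynomial in $\lambda$. It restricts to $\lambda^k\gamma$ on $F$ and to zero on the other fixed components.

Let $\beta\in H_2(F,\mathbb Z)$ be effective of degree $d$, and consider $\Omega^W_{g,n,i_*\beta}(\tilde\gamma_1,\dots,\tilde\gamma_n)$. Call a graph *principal* if it consists of one vertex in $F$. The principal graphs contribute
$$\lambda^{kn}\sum_{i_*\beta'=i_*\beta}\pi_*\left(\frac{\prod_j ev_j^*\gamma_j}{e(Rp_*f^*\mathcal N)}\cap[\overline M_{g,n}(F,\beta')]^{vir}\right).\tag{1}$$

We now isolate the numerical class of $\beta$. There are finitely many effective classes of degree $d$ on $F$. Choose a polynomial $q$ in divisor classes of $F$ that equals $1$ on the numerical class of $\beta$ and $0$ on the others. For each monomial $\delta_1\cdots\delta_s$ of $q$, insert $\tilde\delta_1,\dots,\tilde\delta_s$ at $s$ new markings, forget these markings, and divide by $\lambda^{ks}$. Add up the results with the coefficients of $q$.

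By the divisor equation, this multiplies the term $\beta'$ of (1) by $q(\beta')$. The principal contribution becomes
$$\pm\lambda^{\rho}\,\big(\Theta+O(\lambda^{-1})\big),\qquad \rho=kn-(1-g)\operatorname{rank}\mathcal N-c_1(\mathcal N)\cdot\beta,$$
where $\Theta$ is the class $\Omega^Y$ or $\overline\Omega^C$ of degree $\beta$ with insertions $\gamma_1,\dots,\gamma_n$.

The sum over all graphs contains no power of $\lambda$ below $-k\deg q$. Choose $m$ so large that $\rho<-k\deg q$. Then the coefficient of $\lambda^\rho$ expresses $\Theta$ through the non-principal graphs.

*(c) The non-principal graphs.* Vertices in $Bl_CY$ give tautological classes by hypothesis and Fact 1.1. So do vertices in $Y_\infty$ or $C'$ of degree less than $d$, by induction.

Suppose that a contributing graph has a vertex $v$ of degree $d$ in $Y_\infty$ or $C'$. The rest of the curve then lies in fibers of $W\to Y$. Hence $\eta\cdot i_*\beta\ge\eta\cdot\beta_v$, and the inequality is strict if there is a chain. A contributing graph without chains is principal, because $n\ge1$.

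If $F\subset C'$, then $\eta\cdot i_*\beta=md$. This forces $v$ to lie in $C'$ and the graph to be principal. So the classes $\overline\Omega^C$ of degree $d$ are tautological.

If $F=Y_\infty$, then $\eta\cdot i_*\beta=2md$. Either the graph is principal, or $v$ lies in $C'$, which has just been treated. So the classes $\Omega^Y$ of degree $d$ are tautological. $\square$

**Corollary 2.3.2 [descent from projective bundles].** *If $\mathbb P(E)$ is tautological for a nonzero vector bundle $E$ on $Y$, then $Y$ is tautological.*

*Proof.* We may assume that $E$ has rank at least 2. The blow-up of $\mathbb P(E\oplus\mathcal O)$ along the section $Y=\mathbb P(\mathcal O)$ is a split $\mathbb P^1$-bundle over $\mathbb P(E)$. It is tautological by Corollary 2.1.2. Apply Proposition 2.3.1. Here $K_Y=0$, because $Y$ is a section. $\square$

*Remark 2.3.3 [rational varieties].* Apply Proposition 2.3.1 to $Bl_C\mathbb P^N$. It follows that the conjecture for rational varieties implies the conjecture for all varieties, with curve classes taken modulo torsion.

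## 3. Complete intersections in flag manifolds.

Let $X$ be a product of factors, each of one of the following kinds:

- (a) a flag manifold of a vector space $V$;
- (b) a manifold of isotropic flags for a nondegenerate symmetric or alternating form $b$ on $V$;
- (c) a spinor variety, that is, one family of maximal isotropic subspaces of an even-dimensional quadratic space $V$.

The *basic* line bundles are the Plücker bundles $\det F_k^\vee$ of the factors (a) and (b), and the ample generators of the Picard groups of the factors (c). A tensor product of basic bundles is called *admissible*.

Let $G$ be the product of the groups $GL(V)$ for the factors (a) and (b), and $Spin(V)$ for the factors (c). A factor (b) whose largest subspace is $F_k$ is the zero locus of $b$ in a flag manifold of $GL(V)$. Here $b$ is viewed as a section of $Sym^2F_k^\vee$ or $\Lambda^2F_k^\vee$. Thus $X$ lies in a space $G/P$, and *every basic bundle comes from a minuscule weight of $G$*.

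A *system* $\Sigma$ consists of the forms $b$ together with a list of sections of basic bundles, called *hyperplanes*. For a smooth variety $M$ mapping to $G/P$, let $Z_\Sigma(M)\subset M$ be the common zero locus.

All these bundles are globally generated, and we take all the sections, including the forms, very general. By Bertini's theorem, $Z_\Sigma(M)$ is then empty or smooth of the expected codimension, for each of the countably many $M$ that occur below. The same holds after omitting some hyperplanes.

In particular, a blow-up of $M$ along a smooth centre $C$ induces the blow-up of $Z_\Sigma(M)$ along $Z_\Sigma(C)$.

### 3.1 From flag manifolds to Bott–Samelson varieties.

**Lemma 3.1.1 [type A].** *For $G=GL_N$ there is a word $w$ such that $Y_w\to G/B$ is a composition of $B$-equivariant blow-ups along smooth centres.*

*Proof.* Let $V_\bullet$ be the standard flag. For a nondecreasing function $h$ with $i\le h(i)\le N$, consider the restrictive flag manifold
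$$X_h=\{F_\bullet: F_i\subset V_{h(i)}\text{ for all }i\}.$$
It is a tower of projective bundles, of dimension $\sum(h(i)-i)$. We prove the lemma for every $X_h$ by induction on the dimension. The case $h\equiv N$ is $G/B$.

Suppose that $X_h$ is not a point. Let $i$ be the least index with $l:=h(i)>i$, so that $F_{i-1}=V_{i-1}$. Let $h'$ be obtained from $h$ by lowering $h(i)$ to $l-1$. Then
$$(P_{l-1}/B)*X_{h'}=\{(F_\bullet,U): F_\bullet\in X_h,\ \ V_{l-2}+F_i\subset U\subset V_l,\ \ \dim U=l-1\}.$$
So $U/V_{l-2}$ is a line that contains the image of the map $F_i/V_{i-1}\to V_l/V_{l-2}$.

If $l=i+1$, this map vanishes nowhere, and the projection to $X_h$ is an isomorphism. Otherwise its zero scheme is the restrictive flag manifold with $h(i)$ lowered to $l-2$. This is smooth of codimension 2, and the projection is the blow-up along it. Now apply the induction hypothesis to $X_{h'}$. $\square$

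**Lemma 3.1.2 [spinor varieties].** *For a spinor variety $S$ there is a word $w$ such that $Y_w\to S$ is a composition of projective bundles and blow-ups along smooth centres.*

*Proof.* Let $\dim V=2N$, and let $V_1\subset\dots\subset V_{N-1}$ be the standard isotropic flag, with $V_0=0$. Put $S_0=S$. Let $S_{j+1}$ consist of the maximal isotropic subspaces that contain $V_{j+1}$ and belong to the family opposite to that of $S_j$. Then $S_{N-1}$ is a point. Set
$$I_j=\{(W,W')\in S_j\times S_{j+1}:\dim W\cap W'=N-1\}.$$
This is a projective bundle over $S_{j+1}$.

We claim that $I_j\to S_j$ is the blow-up along the smooth locus $\{W\supset V_{j+1}\}$. Away from this locus, $W\cap W'=W\cap V_{j+1}^\perp$. Near it, $S_j$ has a chart of skew-symmetric matrices in which the locus is the vanishing of the first row. The functional on $W/V_j$ with kernel $(W\cap V_{j+1}^\perp)/V_j$ is given by that row. So the closure of the graph, which is $I_j$, is the blow-up.

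By smooth base change, the variety of chains $(W_0,\dots,W_{N-1})$ with $(W_j,W_{j+1})\in I_j$ is an iterated blow-up of $S$.

Now choose, for each $j$, a complete flag in $(W_j\cap W_{j+1})/V_j$. This is a tower of projective bundles, and it gives complete isotropic flags $F^{(N-2)},\dots,F^{(0)}$. Let $F^{(N-1)}$ be the standard flag. Given $F^{(j+1)}$, the flag $F^{(j)}$ is an arbitrary flag in $W_{j+1}$ that begins with $V_1,\dots,V_j$.

The resulting variety is therefore $(Q_{N-2}/B)*\cdots*(Q_0/B)$, where each $Q_j$ is a parabolic subgroup with Levi factor of type A. Apply Lemma 3.1.1 to each $Q_j/B$. $\square$

A complete flag manifold of type A is a tower of projective bundles over each partial flag manifold. So the two lemmas, with Proposition 2.3.1 and Corollary 2.3.2, give the following.

**Corollary 3.1.3 [reduction to words].** *There is a word $w$ such that, if $Z_\Sigma(Y_w)$ is tautological, then $Z_\Sigma(G/P)$ is tautological.*

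### 3.2 The case of no hyperplanes.

**Lemma 3.2.1 [forms only].** *If $\Sigma$ contains no hyperplanes, then $Z_\Sigma(Y_w)$ is tautological for every word $w$.*

*Proof.* The variety $Z_\Sigma(Y_w)$ is a product over the factors of $G$. It suffices to show, for one factor $Z$, that $T\times Z$ is tautological whenever $T$ is. We use Lemma 2.1.1, with trivial action on $T$.

*Case (a): no form.* A regular one-parameter subgroup of $B$ has finitely many fixed points on $Y_w$.

*Case (b): an alternating form.* Since $b$ is general, the standard flag has an adapted basis in which the pairs $e_{2i-1},e_{2i}$ span mutually orthogonal hyperbolic planes. Let $\mathbb C^*$ act on the $i$-th pair with weights $i$ and $-i$. This action preserves $Z$. The weights are distinct, so there are finitely many fixed points.

*Case (c): a symmetric form.* The standard flag has an adapted orthonormal basis. The forms with this property make up one open $B$-orbit, so each of them is transverse on each $Y_w$. We use induction on $\dim V$, for all $w$ and all $k$. The empty word is trivial.

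Let $j$ be the first letter of $w$. The group $\mathbb C^*=SO(\langle e_j,e_{j+1}\rangle)$ lies in $P_j$ and preserves $b$, so it acts on $Z$. Write $V=U\oplus L_+\oplus L_-$ for its weight decomposition. The lines $L_\pm$ are isotropic and orthogonal to $U$.

A fixed flag is given by a complete flag in $U$ and the two positions at which $L_+$ and $L_-$ enter. These positions are constant on each component of the fixed locus of $Y_w$. The flag induced in $U$ by $F^1$ is the one adapted to the remaining orthonormal vectors.

Each later letter chooses an invariant line in a plane. If the plane has weight 0, the letter acts as a letter for $U$. Otherwise there are two isolated choices, and neither changes the flag in $U$. So each fixed component of $Y_w$ is a variety $Y_{w'}$ for $GL(U)$.

A fixed subspace $F_k$ is isotropic exactly when $F_k\cap U$ is isotropic and $F_k$ does not contain both $L_+$ and $L_-$. Hence the fixed locus of $Z$ is a disjoint union of varieties of the same kind for $U$. The induction hypothesis applies. $\square$

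### 3.3 Hyperplane sections of Bott–Samelson varieties.

The formula in the next lemma goes back to Demazure [De].

**Lemma 3.3.1 [reduced boundary].** *Let $w$ be a reduced word and $\omega$ a minuscule dominant weight. Then on $Y_w$ we have $L_\omega\simeq\mathcal O(\sum_{a\in J}D_a)$ for a subset $J\subset\{1,\dots,\ell\}$.*

*Proof.* Let $\varphi$ be the last $\mathbb P^1$-bundle, with simple root $\alpha=\alpha_{j_\ell}$. Its section $D_\ell$ has normal bundle $L_\alpha$. For any weight $\mu$,
$$L_\mu\simeq\varphi^*L_{s_\alpha\mu}\otimes\mathcal O(\langle\mu,\alpha^\vee\rangle D_\ell),$$
since the two sides agree on the fibers and on $D_\ell$. Iterating,
$$L_\omega\simeq\mathcal O\Big(\sum_a\langle\omega,\theta_a^\vee\rangle D_a\Big),\qquad\theta_a=s_{j_\ell}\cdots s_{j_{a+1}}(\alpha_{j_a}).$$
The roots $\theta_a$ are positive because $w$ is reduced. So each coefficient is 0 or 1. $\square$

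**Proposition 3.3.2 [all words].** *The variety $Z_\Sigma(Y_w)$ is tautological for every system $\Sigma$ and every word $w$.*

*Proof.* We use induction on the length of $w$, for all systems at once. By Lemma 3.2.1 we may assume that $\Sigma$ contains a hyperplane.

*(a) Reduced words.* Let $\Sigma'$ be $\Sigma$ with one hyperplane omitted. Then $H=Z_\Sigma(Y_w)$ is a divisor in $Y=Z_{\Sigma'}(Y_w)$. By Lemma 3.3.1,
$$H\sim\sum_{a\in J}(D_a\cap Y).$$
The intersections of the divisors $D_a\cap Y$ are the varieties $Z_{\Sigma'}(Y_{w'})$ for proper subwords $w'$. Their intersections with $H$ are the varieties $Z_\Sigma(Y_{w'})$. All of these are smooth of the expected codimension, and they are tautological by induction. So $H$ is tautological by Lemma 2.2.2.

*(b) Braid moves.* Exchanging two commuting letters does not change $Y_w$ as a variety over $G/B$.

Let $i$ and $j$ be adjacent nodes, and let $Q$ be the parabolic subgroup that they generate. Then $Q/B$ is the flag manifold of $\mathbb C^3$. The map $Y_{(i,j,i)}\to Q/B$ is the blow-up along the curve $Y_{(i)}$, which lies in the smooth Schubert surface $Y_{(i,j)}$.

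Consequently $Y_{(u,i,j,i,v)}$ is the blow-up of
$$M=Y_u*(Q/B)*Y_v$$
along $Y_{(u,i,v)}$, and this centre lies in the smooth divisor $Y_{(u,i,j,v)}$. The zero loci of $\Sigma$ on the centre and on the divisor are tautological by induction.

By Lemma 2.2.1 and Proposition 2.3.1, $Z_\Sigma(Y_{(u,i,j,i,v)})$ is tautological if and only if $Z_\Sigma(M)$ is. The same holds with $i$ and $j$ exchanged. So the statement for $w$ is invariant under braid moves.

*(c) Non-reduced words.* By Tits' solution of the word problem [Ti], braid moves transform a non-reduced word into one of the form $(u,i,i,v)$. Forgetting the flag between the two letters $i$ makes $Y_{(u,i,i,v)}$ a $\mathbb P^1$-bundle with a section over $Y_{(u,i,v)}$, compatibly with the maps to $G/B$. The same is then true of the zero loci of $\Sigma$. Conclude by induction and Corollary 2.1.2. $\square$

### 3.4 The main theorem.

**Theorem 3.4.1 [complete intersections].** *Let $X$ be a product of factors of kinds (a), (b) and (c). Let $Z\subset X$ be a smooth complete intersection of divisors whose line bundles are admissible. Then*
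$$\Omega^Z_{g,n,\beta}(\gamma_1,\dots,\gamma_n)$$
*is tautological for all $g$, $n$, $\beta$ and all $\gamma_i\in H^*(Z)$.*

*Proof.* The transverse tuples of sections form a Zariski-open subset of a vector space. By deformation invariance, we may therefore take the equations to be restrictions of very general sections on $G/P$. We use induction on the expected dimension of $Z$, and then on the number of equations whose line bundle is not basic.

If all the line bundles are basic, then $Z=Z_\Sigma(G/P)$. It is tautological by Corollary 3.1.3 and Proposition 3.3.2.

Otherwise, write the line bundle of one equation as $M_1\otimes\cdots\otimes M_r$, with $r\ge2$ and each $M_j$ basic. Let $Y$ be cut out by the other equations, and let $D_j\subset Y$ be a general divisor of $M_j$.

Each $D_j$ has the same dimension as $Z$ and one fewer non-basic equation. The varieties $D_I$ with $|I|\ge2$, and $Z\cap D_I$ with $I\neq\emptyset$, have smaller dimension. All are tautological by induction. Lemma 2.2.2, applied with $H=Z$, finishes the proof. $\square$

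**Corollary 3.4.2 [classical groups].** *The Levine–Pandharipande conjecture holds for every smooth complete intersection in*

1. *a product of flag manifolds of types A and C;*
2. *a homogeneous space $G/P$ of a classical group with Picard number one.*

*Proof.* On these spaces every effective divisor is nef, and every nef line bundle is admissible. For (2), note that the maximal orthogonal Grassmannian of an odd-dimensional space is isomorphic to a spinor variety. $\square$

Examples include all smooth linear sections of Grassmannians, of Lagrangian Grassmannians and of spinor varieties, and all ordinary Gushel–Mukai varieties. In particular, their Gromov–Witten classes of odd cohomological degree vanish in every genus.

## 4. Remarks on the remaining cases.

**Higher-genus mirror formulas.** Theorem 3.4.1 is a structural result, and it does not give a closed formula in positive genus. For Calabi–Yau threefolds, whose unpointed virtual classes have dimension zero, being tautological says little. What the proof provides in that case is an explicit chain of semistable degenerations, blow-ups and projective bundles that ends at isolated fixed points.

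**Other homogeneous spaces.** We have not treated the exceptional groups, or orthogonal flag manifolds cut by Plücker and spinor equations together. For a weight that is not minuscule, the coefficients $\langle\omega,\theta_a^\vee\rangle$ in Lemma 3.3.1 can exceed 1. Semistable reduction then introduces cyclic covers, which the induction does not control. For isotropic flags we avoided this by working inside the flag manifold of $GL(V)$.

**Other homogeneous bundles.** Zero loci of general homogeneous vector bundles are not covered. The braid moves in Sec. 3.3 change the intermediate flags, so the argument needs all equations to depend on the last flag only. Reducing a bundle of higher rank to line bundles generally breaks this condition.
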